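\documentclass[12pt,titlepage]{article}
\usepackage{amsmath,amssymb}
\begin{document}

\title{BOUND STATES OF THE DIRAC EQUATION FOR CONFINING RATIONAL PSEUDOSCALAR
POTENTIALS: ALL THE EXACTLY SOLVABLE CASES}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
All the confining rational pseudoscalar potentials for which the Dirac
equation in 1+1 dimensions is solvable in closed (Liouvillian) form are
determined. They are the Wronskian deformations of the linear plus
Coulomb-like potential, and a finite test on the poles recognizes them. Any
other confining rational potential has only $O(T^{1/2}\log T)$ closed-form
levels with $|E^{2}|\leq T$, whatever the boundary conditions. It has only
finitely many closed-form bound states if it is nonsingular, or if it
conserves parity and has just a Coulomb-like singularity at the origin. In 3+1
dimensions, the linear plus inversely linear field turns out to be the only
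confining rational radial electric field in which a neutral fermion is solvable
in more than one partial wave.
\end{abstract}

The Dirac equation in 1+1 dimensions with the pseudoscalar potential
$V=m\omega cx+\hbar cg/x$ was solved by de Castro \cite{asc}, who reduced it to
a pair of singular oscillators. Solutions of this kind have since been obtained
for rational deformations of the potential, by means of Darboux transformations
and exceptional Laguerre polynomials \cite{ho}-\cite{ban}, and for mixtures
with scalar and vector oscillators \cite{men}. Those works lengthen the list of
solvable potentials without telling what the complete list is. Here we find it
among all confining rational pseudoscalar potentials, with any number of poles
of any order. Either the potential is a Wronskian deformation of that of
\cite{asc}, and the number of closed-form levels with $|E^{2}|\leq T$ grows
linearly with $T$, or else that number is $O(T^{1/2}\log T)$. The alternative
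is sharper for nonsingular potentials and for those which, as in \cite{asc},
conserve parity and have only a Coulomb-like singularity at the origin: either
every bound state is elementary or only finitely many have a closed form.

Converse results have so far needed either a narrow class of potentials or a
strong hypothesis. Differential Galois theory shows that the Dirac oscillator
is the only nontrivial solvable polynomial potential \cite{sta}, and it has
been applied to the Schr\"{o}dinger equation with polynomial and Laurent
polynomial potentials \cite{amw}-\cite{abv}. Stachowiak and Przybylska
\cite{sp} took up rational Dirac potentials. They found that a single pole
already leads to conditions defined only recursively, level by level, and they
judged an explicit classification to be out of reach. Combot \cite{com}
classified the rational Schr\"{o}dinger potentials whose solutions are rigid
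functions at \emph{every} complex energy. Garc\'{\i}a-Ferrero, G\'{o}mez-Ullate
and Milson \cite{ggm} proved that an operator with polynomial eigenfunctions of
\emph{all but finitely many} degrees is a Darboux transform of a classical one.
Oblomkov \cite{obl} classified the rational extensions of the oscillator under
the assumption of trivial monodromy. Zhou \cite{zhou}, proving a conjecture of
Masoero and Ruzza \cite{mr}, has just done the same for the singular
oscillator, assuming evenness as well. We make none of these assumptions. The
new step, contained in Cases A, B and C below, is to derive trivial monodromy
and evenness from a set of closed-form levels which may have density zero. The
Wronskian potentials themselves are known, and the conclusion of Case D is in
essence that of \cite{obl} and \cite{zhou}; we give a short direct proof of it
in the form needed here.

With $\hbar =c=1$ and the representation used in \cite{asc}, the components of
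the spinor of a fermion of mass $m>0$ obey
\begin{equation}
(E-m)\psi _{+}=-i(\psi _{-}^{\prime }+V\psi _{-}),\qquad
(E+m)\psi _{-}=-i(\psi _{+}^{\prime }-V\psi _{+})  \label{dirac}
\end{equation}
so that $\psi =\psi _{+}$ satisfies
\begin{equation}
H\psi \equiv -\psi ^{\prime \prime }+U\psi =\lambda \psi ,\qquad
U=V^{2}+V^{\prime },\qquad \lambda =E^{2}-m^{2}  \label{sch}
\end{equation}
Throughout, $V$ is a real rational function growing like $x^{h}$ with
$h\geq 1$, and poles are understood to lie anywhere in the complex plane. As in
\cite{sta}-\cite{sp}, closed form means Liouvillian, that is, obtained from
rational functions by algebraic operations, exponentials and quadratures. A
complex number $\lambda $ is a \emph{closed-form level} if (\ref{sch}), or
equivalently (\ref{dirac}), has a nonzero Liouvillian solution. We write $N(T)$
for the number of closed-form levels with $|\lambda |\leq T$. Normalizability
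is not required, so an upper bound on $N(T)$ holds for every choice of boundary
conditions.

The change $V\rightarrow -V$ is compensated by
$(\psi _{+},\psi _{-},E)\rightarrow (\psi _{-},-\psi _{+},-E)$. When $h=1$ we
use this freedom, a translation and a choice of the unit of length to reach the
\emph{normal form}
\begin{equation}
V=-x+O(1/x),\qquad U=x^{2}+U_{\infty }+O(1/x)  \label{normal}
\end{equation}
where $U_{\infty }$ is a constant.

Let us first describe the solvable potentials. Recall that an eigenfunction
$\chi $ of $H$, normalizable or not, defines the Darboux transformation
$U\rightarrow U-2(\log \chi )^{\prime \prime }$. The operator
$\partial _{x}-\chi ^{\prime }/\chi $ intertwines the old and the new
Hamiltonians, and it maps solutions onto solutions at every eigenvalue other
than that of $\chi $. The transformation is undone by the eigenfunction
$1/\chi $. We start from the singular oscillator
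$H_{0}=-\partial _{x}^{2}+x^{2}+g(g-1)/x^{2}$ with $g$ real. The equation
$H_{0}F=(2\nu +1)F$ has the formal solution
\begin{equation}
F(x,\nu )=e^{-x^{2}/2}x^{\nu }\sum_{j\geq 0}\frac{F_{j}(\nu )}{x^{2j}},\qquad
F_{j}=\frac{(-1)^{j}}{j!}\left( \frac{g-\nu }{2}\right) _{j}
\left( \frac{1-g-\nu }{2}\right) _{j}  \label{F}
\end{equation}
where $(a)_{j}=a(a+1)\cdots (a+j-1)$. The series terminates on the two
sequences
\begin{equation}
\nu =g+2n\qquad \text{and}\qquad \nu =1-g+2n,\qquad n=0,1,2,\ldots
\label{seq}
\end{equation}
There $F$ is proportional to $x^{g}e^{-x^{2}/2}L_{n}^{g-1/2}(x^{2})$ and to
$x^{1-g}e^{-x^{2}/2}L_{n}^{1/2-g}(x^{2})$, respectively. If $2g$ is an odd
integer the sequences overlap, and at a common member $\partial _{\nu }F$
terminates too.

A list $\nu _{1},\ldots ,\nu _{k}$ will be called \emph{admissible} if no
number occurs in it more often than in the two sequences taken together. Put
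$f_{j}=F(x,\nu _{j})$ at a first occurrence and
$f_{j}=\partial _{\nu }F(x,\nu _{j})$ at a second one, and define
\begin{equation}
W_{j}=\mathrm{Wr}(f_{1},\ldots ,f_{j}),\qquad W_{0}=1,\qquad
A_{j}f=\frac{\mathrm{Wr}(f_{1},\ldots ,f_{j},f)}{W_{j}}  \label{wr}
\end{equation}
The $f_{j}$ are linearly independent, and the term $F\log x$ in
$\partial _{\nu }F$ is removed from the Wronskian by a column operation. Hence
$W_{j}$ is $e^{-jx^{2}/2}$ times a power of $x$ times a nonzero even
polynomial. Since $A_{j-1}$ annihilates $(H_{0}-2\nu _{j}-1)f_{j}$, Crum's
induction \cite{crum} applies. It shows that $\chi _{j}=W_{j}/W_{j-1}$ is an
eigenfunction of $H_{j-1}$ with eigenvalue $2\nu _{j}+1$, where
\begin{equation}
H_{j}=H_{0}-2(\log W_{j})^{\prime \prime },\quad
A_{j}=(\partial _{x}-\chi _{j}^{\prime }/\chi _{j})A_{j-1},\quad
A_{j}H_{0}=H_{j}A_{j}  \label{crum}
\end{equation}
The \emph{Wronskian potentials} are
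\begin{equation}
V=\frac{d}{dx}\log \frac{W_{k}}{W_{k-1}},\qquad k\geq 1  \label{family}
\end{equation}
They are odd rational functions with simple poles. For $k=1$ and $\nu _{1}=g$
one gets $V=-x+g/x$, which is the potential of \cite{asc} in normal form. In
general $H=H_{k-1}-2\nu _{k}-1$, so that (\ref{dirac}) is solved by
\begin{equation}
\psi _{+}=(E+m)A_{k-1}f,\qquad \psi _{-}=-iA_{k}f,\qquad
E^{2}=m^{2}+2(\nu -\nu _{k})  \label{spinor}
\end{equation}
whenever $\nu _{1},\ldots ,\nu _{k-1},\nu $ is admissible and $f$ is the
function attached to its last entry. These spinors are elementary, and
therefore $N(T)\geq T/4-O(1)$.

For the converse we need some information about the poles of $U$. Let $x_{0}$
be a pole of order at most two, put $t=x-x_{0}$ and write
\begin{equation}
U=\frac{s(s-1)}{t^{2}}+\sum_{n\geq -1}u_{n}t^{n}  \label{laurent}
\end{equation}
Let $u_{2q-1}$, with $q\geq 0$, be the first nonzero coefficient of odd index,
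and set $q=\infty $ if $U$ is even about $x_{0}$. A series
$t^{\rho }\sum_{j\geq 0}c_{j}t^{j}$ with $c_{0}=1$ solves (\ref{sch}) if and
only if $\rho $ is $s$ or $1-s$ and
\begin{equation}
\Delta (j)c_{j}=\sum_{n\geq -1}u_{n}c_{j-2-n}-\lambda c_{j-2},\qquad
\Delta (j)=j(j+2\rho -1)  \label{frob}
\end{equation}
Suppose that $\Delta $ vanishes at some positive integer, and let $d$ be the
smallest one. Then $c_{1},\ldots ,c_{d-1}$ are polynomials in $\lambda $, and
for $j=d$ the right-hand side is a polynomial $\Omega (\lambda )$ which has to
vanish. Induction on the indices below $d$ shows that $c_{2j}$ has degree $j$,
that the coefficients of odd index less than $2q+1$ vanish, and that
$c_{2j+2q+1}$ has degree at most $j$. If $a_{j}$ and $b_{j}$ are the
coefficients of $\lambda ^{j}$ in $c_{2j}$ and $c_{2j+2q+1}$, then
\begin{equation}
\Delta (2j)a_{j}=-a_{j-1},\qquad
\Delta (2j+2q+1)b_{j}=u_{2q-1}a_{j}-b_{j-1}  \label{top}
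\end{equation}
with $a_{0}=1$ and $b_{-1}=0$. For $d=2J+2q+1$ with $J\geq 0$, the coefficient
of $\lambda ^{J}$ in $\Omega $ is $u_{2q-1}a_{J}-b_{J-1}$. Now
$\Delta (2j)=4j(\beta +j-1)$ and $\Delta (d-2j)=4j(\beta ^{\prime }+j-1)$,
where $\beta =\rho +1/2$ and $\beta ^{\prime }=3/2-\rho -d$. Iterating
(\ref{top}), this coefficient becomes
\begin{equation}
\frac{u_{2q-1}}{(-4)^{J}}\sum_{j=0}^{J}
\frac{1}{j!\,(\beta )_{j}\,(J-j)!\,(\beta ^{\prime })_{J-j}}
=\frac{u_{2q-1}}{4^{J}(\beta )_{J}(\beta ^{\prime })_{J}}\binom{J+2q}{J}
\label{lead}
\end{equation}
Here the Chu-Vandermonde identity gives the sum as
$(\beta +\beta ^{\prime }+J-1)_{J}/[J!(\beta )_{J}(\beta ^{\prime })_{J}]$, and
$\beta +\beta ^{\prime }+J-1=-J-2q$. Consequently
\begin{equation}
\begin{array}{ll}
\Omega \equiv 0 & \text{if }d\text{ is odd and }d<2q+1 \\
\deg \Omega =(d-1)/2-q\quad & \text{if }d\text{ is odd and }d\geq 2q+1 \\
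\deg \Omega =d/2 & \text{if }d\text{ is even}
\end{array}
\label{degree}
\end{equation}
and $\Omega \not\equiv 0$ in the last two lines. The calculation is equally
valid over a field of odd characteristic $p$. There $d$ always exists and
$d\leq p$, so the factorials and the binomial coefficient in (\ref{lead}) are
nonzero.

We call a pole \emph{transparent} if all the solutions are meromorphic there
for infinitely many $\lambda $. Such a pole is a regular singular point with
integer exponents $-l$ and $l+1$. Taking $\rho =-l$ and $d=2l+1$ in
(\ref{degree}) one recovers the criterion of Duistermaat and Gr\"{u}nbaum
\cite{dg}: a pole is transparent if and only if
\begin{equation}
s(s-1)=l(l+1),\qquad u_{-1}=u_{1}=\cdots =u_{2l-1}=0  \label{dg}
\end{equation}
for an integer $l\geq 1$. The solutions are then meromorphic for every
$\lambda $.

This criterion can be read off from $V$. Suppose that $V$ has a simple pole
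with residue $n$ and that $\epsilon t^{2j}$ is its lowest even term there. The
exponents are $n$ and $1-n$, and the odd part of $U$ is
$2(n+j)\epsilon t^{2j-1}+O(t^{2j+1})$. Hence $U$ is regular or transparent at
that point exactly when $n$ is an integer and $j\geq |n|$. This suggests the
following test.

\medskip \noindent \textbf{(P)} \emph{$V$ is odd and its poles are simple. At
each pole other than the origin the residue is an integer $n$, and the Laurent
series contains none of the powers $t^{0},t^{2},\ldots ,t^{2|n|-2}$.}

\medskip \noindent Every Wronskian potential satisfies (P), because $A_{k-1}$
has rational coefficients and the solutions of the singular oscillator are
holomorphic away from the origin.

Next we sort the closed-form levels of an arbitrary $V$. Infinity is an
irregular singular point, so Kovacic's analysis \cite{kov} leaves two
possibilities at a closed-form level. Either some solution has a rational
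logarithmic derivative, or the product $Y$ of two nonzero solutions has the
form $P(x)\prod (x-x_{j})^{e_{j}/2}$ and behaves as $x^{-h}$ at infinity. Here
$P$ is a polynomial, the $x_{j}$ are the poles of $U$, and each $e_{j}$ belongs
to a finite set fixed by the leading term of $U$ at $x_{j}$.

In the second event $Y$ lies in one of finitely many finite-dimensional spaces
which do not depend on $\lambda $, and it satisfies
$Y^{\prime \prime \prime }-4UY^{\prime }-2U^{\prime }Y=-4\lambda Y^{\prime }$.
The members of these spaces vanish at infinity, so $Y\mapsto Y^{\prime }$ is
injective on them. A nonzero $Y$ can therefore exist only for finitely many
$\lambda $.

In the first event $v=\psi ^{\prime }/\psi $ is a rational solution of
$v^{\prime }+v^{2}=U-\lambda $. Its polynomial part is that of $\pm V$. At each
pole of $U$ there are at most two choices for its principal part, both
independent of $\lambda $, and its other poles are simple with residue $1$.
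Thus $\psi =\mu P$, where $\mu $ comes from a finite list and $P$ is a
polynomial which does not vanish at the poles of $U$. We say that the solutions
with the same $\mu $ form a \emph{ladder}. The degree of $P$ is fixed by the
terms of order $x^{h-1}$ in the equation for $v$. For $h\geq 2$ these terms do
not contain $\lambda $. Since solutions with different $\lambda $ are linearly
independent, every ladder is then finite and $N(T)$ is bounded. From now on we
take $h=1$ and the normal form (\ref{normal}), for which
\begin{equation}
\psi \sim e^{\mp x^{2}/2}x^{\sigma },\qquad
\lambda =U_{\infty }\pm (2\sigma +1)  \label{ladder}
\end{equation}

Fix a member $\psi _{0}$ of a ladder, with level $\lambda _{0}$, and put
$w=\psi _{0}^{\prime }/\psi _{0}$. For any member $\psi $ of the same ladder,
$y=\psi /\psi _{0}$ is rational, $\Lambda =\lambda -\lambda _{0}$ is an
integer, and
\begin{equation}
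y^{\prime \prime }+2wy^{\prime }+\Lambda y=0,\qquad
w^{\prime }+w^{2}=U-\lambda _{0}  \label{y}
\end{equation}
We count these integers by reducing (\ref{y}) modulo primes, a device from the
arithmetic theory of differential equations \cite{katz}. Let
$\mathcal{R}\subset \mathbb{C}$ be the ring generated by the poles of $w$, the
coefficients of its partial fraction expansion, and the inverses of finitely
many nonzero numbers. Those numbers are $2$, the differences of the poles, and
a few others to be named below. For every sufficiently large prime $p$ there is
a homomorphism $\mathcal{R}\rightarrow \overline{\mathbb{F}}_{p}$, and it
extends to a valuation ring of $\mathbb{C}$ (\cite{am}, 5.21 and 5.23). Rescale
the numerator and the denominator of $y$ so that each has all its coefficients
in the valuation ring and one of them equal to $1$. Reduction then gives a
\emph{nonzero} rational solution $\bar{y}$ of (\ref{y}) over
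$\overline{\mathbb{F}}_{p}$. The Laurent coefficients of the reduced $w$ at its
poles are the reductions of the original ones.

The existence of $\bar{y}$ will restrict $\Lambda $ modulo $p$, and the large
sieve \cite{mon} turns such restrictions into a count. We need the following
form of it. If a set contained in $X$ consecutive integers occupies at most
$p/2$ residue classes modulo $p$ for each of $Z$ primes $p\leq X^{1/2}$, then
it has at most $2X/Z$ elements. With this in hand we go through the kinds of
poles that $U$ may have.

\bigskip \bigskip

\noindent \textbf{Case A -- a pole of order greater than two}

At such a pole $w=Ct^{-r}+\cdots $ with $r\geq 2$, and we include $1/C$ in
$\mathcal{R}$. The function $\bar{v}=\bar{y}^{\prime }/\bar{y}$ has at most a
simple pole and satisfies
\begin{equation}
\bar{v}=-\frac{\Lambda +\bar{v}^{\prime }+\bar{v}^{2}}{2w}  \label{ric}
\end{equation}
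If the order of $\bar{v}$ at $t=0$ were less than $r$, the right-hand side
would have a higher order than the left-hand side. Therefore
$\bar{v}=\sum_{j\geq r}v_{j}t^{j}$. Eq. (\ref{ric}) now determines the $v_{j}$
recursively as polynomials in $\Lambda $, the same polynomials for the whole
ladder. By induction, $\Lambda ^{n}t^{j}$ occurs only if $j\geq (2n-1)r$. The
terms with equality add up to the solution of
$v_{\ast }=-t^{r}(\Lambda +v_{\ast }^{2})/2C$, whose coefficients are Catalan
numbers. Thus
\begin{equation}
v_{(2n-1)r}=-\frac{(2n-2)!}{n!\,(n-1)!}\,\frac{\Lambda ^{n}}{(2C)^{2n-1}}
+\text{lower powers of }\Lambda  \label{catalan}
\end{equation}

On the other hand, for $j\geq 1$ one has $v_{j-1}=-\sum \pm z^{-j}$, where $z$
runs over the nonzero zeros and poles of $\bar{y}$ in the variable $t$. In
characteristic $p$ this gives $v_{jp-1}=(v_{j-1})^{p}$. The choice $j=r-1$
yields $v_{(r-1)p-1}=0$. Now take $p\equiv -1\pmod{2r}$ and
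$n=(r-1)(p+1)/2r$, so that $(2n-1)r=(r-1)p-1$. Then $n\leq p/2$, and the
leading coefficient in (\ref{catalan}) is nonzero modulo $p$. Hence $\Lambda $
occupies at most $p/2$ residue classes.

By the prime number theorem for arithmetic progressions, the number of such
primes below $X^{1/2}$ is of order $X^{1/2}/\log X$. Applying the large sieve
to each of the finitely many ladders we obtain
\begin{equation}
N(T)=O(T^{1/2}\log T)  \label{sparse}
\end{equation}

\bigskip \bigskip

\noindent \textbf{Case B -- a nontransparent pole of order at most two about
which $U$ is not even}

Now $q$ is finite and $w$ has a simple pole, whose residue we take as $s$. The
failure of (\ref{dg}) means that $(2s-1)^{2}-j^{2}\neq 0$ for every positive
odd $j<2q+1$. We include in $\mathcal{R}$ the inverses of these numbers and of
$u_{2q-1}$, and we take $p>2q+1$. Then $q$ is not changed by the reduction, and
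the first line of (\ref{degree}) cannot occur modulo $p$.

To pass from (\ref{y}) to (\ref{frob}), choose a polynomial $G$ over
$\overline{\mathbb{F}}_{p}$ with $G(0)=1$ and
\begin{equation}
G^{\prime }/G=w-s/t+\delta \,t^{p-1}+O(t^{p})  \label{gauge}
\end{equation}
for some constant $\delta $. This requires divisions only by
$1,\ldots ,p-1$, and neither $G$ nor $\delta $ depends on $\Lambda $. Write
$G\bar{y}=t^{n}\phi $, normalize $\phi (0)=1$ and put $\rho =s+n$. From
(\ref{y}) and (\ref{gauge}),
\begin{equation}
\phi ^{\prime \prime }+\frac{2\rho }{t}\phi ^{\prime }
+\frac{\rho (\rho -1)}{t^{2}}\phi
=\left[ w^{\prime }+w^{2}-\Lambda +(2\rho -1)\delta \,t^{p-2}
+O(t^{p-1})\right] \phi  \label{phi}
\end{equation}
It follows that $\rho $ is $s$ or $1-s$, and that the coefficients of $\phi $
obey (\ref{frob}) for $j\leq p$, with $U-\lambda _{0}$ and $\Lambda $ in place
of $U$ and $\lambda $. The only change is an added constant
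$(2\rho -1)\delta $ at $j=p$.

If $2s-1$ reduces to a nonzero element of $\mathbb{F}_{p}$, the two values of
$\rho $ give two values of $d$ whose sum is $p$. By (\ref{degree}), $\Lambda $
is a root of one of two nonzero polynomials whose degrees add up to at most
$p/2$. Otherwise $\rho =s$, because $\rho -s\in \mathbb{F}_{p}$, and $d=p$.
Then $\Omega $ has the positive degree $(p-1)/2-q$, which the added constant
cannot alter. In both situations $\Lambda $ occupies at most $p/2$ residue
classes. This holds for all large $p$, and (\ref{sparse}) follows again.

\bigskip \bigskip

\noindent \textbf{Case C -- a nontransparent pole off the real axis}

Such a pole falls under Case A or Case B, but more can be said: only finitely
many \emph{real} energies give closed-form levels. Suppose there are infinitely
many. As $\lambda \geq -m^{2}$, infinitely many of them belong to one ladder
with the upper sign in (\ref{ladder}), and along it
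$\lambda =K^{2}\rightarrow +\infty $ with $K>0$. The solution which decays as
$x\rightarrow +\infty $ is unique up to a factor, so the rational function
$v=\psi ^{\prime }/\psi $ is real on the real axis.

Take a point of the upper half-plane which is not a pole of $U$. Choose a small
closed disc around it and a real $\xi $ such that the segments from $\xi $ to
the disc avoid the poles. Since $\psi $ can be taken real near $\xi $, it can
be normalized so that
\begin{equation}
\psi (x)=\alpha e^{-iK(x-\xi )}+\alpha ^{\ast }e^{iK(x-\xi )}
+\int_{\xi }^{x}\frac{\sin K(x-z)}{K}\,U(z)\psi (z)\,dz  \label{volt}
\end{equation}
with $|\alpha |=1$. Along these segments $\mathrm{Im}\,z$ increases, so
Gronwall's inequality gives $\psi (z)=O(e^{K\,\mathrm{Im}\,z})$. On the disc we
then have $\psi =e^{-iK(x-\xi )}[\alpha +O(1/K)]$, and also
\begin{equation}
\psi ^{\prime }+iK\psi =2iK\alpha ^{\ast }e^{iK(x-\xi )}
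+\int_{\xi }^{x}e^{iK(x-z)}U\psi \,dz=O(e^{K\,\mathrm{Im}\,x}/K)
\label{volt2}
\end{equation}
Therefore $v+iK\rightarrow 0$ uniformly on compact subsets of the upper
half-plane which contain no pole of $U$.

Let $x_{0}$ be a pole of $U$ with $\mathrm{Im}\,x_{0}>0$. The principal part
$\sum_{j\geq 1}\eta _{j}t^{-j}$ of $v$ at $x_{0}$ is common to the whole
ladder. Integration of $t^{j}(v+iK)$ over a small circle around $x_{0}$ gives
\begin{equation}
\eta _{j+1}+\sum_{z}(z-x_{0})^{j}\rightarrow 0,\qquad j=0,1,2,\ldots
\label{moments}
\end{equation}
where $z$ runs over the zeros of $P$ inside the circle. For $j=0$ this says
that the number of zeros is eventually the integer $l=-\eta _{1}$. Any smaller
circle gives the same number, so these zeros tend to $x_{0}$. Then
(\ref{moments}) forces $\eta _{j}=0$ for $j\geq 2$. Thus $x_{0}$ is a regular
singular point, and $\psi $ is a meromorphic solution with the lower exponent
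$-l$. The solution with exponent $l+1$ is holomorphic. As this happens for
infinitely many $\lambda $, the pole is transparent. By complex conjugation the
poles in the lower half-plane are transparent too, which contradicts the
hypothesis of this Case.

\bigskip \bigskip

\noindent \textbf{Case D -- the remaining potentials}

By (\ref{normal}), $U$ can be even only about the origin. Outside Cases A and B
there are thus two possibilities:

\medskip \noindent (a) all the poles of $U$ are transparent;

\noindent (b) $U$ is even, it has at most a double pole at the origin, and its
other poles are transparent.

\medskip \noindent In both of them
\begin{equation}
U=x^{2}+U_{\infty }+\frac{s(s-1)}{x^{2}}-2(\log \tau )^{\prime \prime },\qquad
\tau =\prod_{j}(x-x_{j})^{l_{j}(l_{j}+1)/2}  \label{tau}
\end{equation}
where $s=0$ in (a), while in (b) $\tau $ is even and $\tau (0)\neq 0$. We shall
lower $M=\deg \tau $ to zero by Darboux transformations, in the spirit of
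\cite{dg}. The invariant spaces used for this purpose go back to Chalykh
\cite{cha} and appear also in \cite{obl} and \cite{zhou}.

Let $\mathcal{W}_{\pm }$ consist of the functions
\begin{equation}
e^{\pm x^{2}/2}x^{s}R(x),\qquad R=\frac{P(x)}{\prod_{j}(x-x_{j})^{l_{j}}}
\label{space}
\end{equation}
whose expansion at each $x_{j}$ lacks the $l_{j}$ powers
$t^{-l_{j}+1},t^{-l_{j}+3},\ldots ,t^{l_{j}-1}$. Here $P$ is a polynomial,
required to be even in (b). Near $x_{j}$ such a function is $t^{-l_{j}}$ times
an even series plus $t^{l_{j}+1}$ times an even series. The even part of $H$
preserves each of these two forms, and the odd part of $U$, which is
$O(t^{2l_{j}+1})$, exchanges them. In (b), $H$ also preserves the form $x^{s}$
times an even series at the origin. Hence $H$ maps $\mathcal{W}_{\pm }$ into
itself. It does not raise the degree of $R$ at infinity, because
\begin{equation}
\frac{H\left( e^{\pm x^{2}/2}x^{\sigma }\right) }{e^{\pm x^{2}/2}x^{\sigma }}
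=U_{\infty }\mp (2\sigma +1)+\frac{s(s-1)-\sigma (\sigma -1)+2M}{x^{2}}
+O(x^{-3})  \label{action}
\end{equation}

Put $L=\sum l_{j}$. The requirement $\deg R\leq 0$ leaves $L+1$ coefficients
subject to $L$ conditions in (a). In (b) it leaves $L/2+1$ coefficients subject
to $L/2$ conditions, since the conditions at $\pm x_{j}$ coincide. So
$\mathcal{W}_{+}$ contains an eigenfunction $\chi $ with $\deg R\leq 0$. The
Darboux transformation defined by $\chi $ keeps meromorphic solutions
meromorphic, and it keeps $U$ even in (b). The new potential is therefore again
of the form (\ref{tau}), with
\begin{equation}
\tilde{\tau}\propto \tau R/x^{2n},\qquad \tilde{s}=-s-2n  \label{step}
\end{equation}
where $2n$ is the order of $R$ at the origin in (b), and $n=0$ in (a). Let this
step be repeated indefinitely. The degree $M$ never increases, so it becomes
constant. From then on $n=0$, $\deg R=0$, and $s$ merely alternates in sign.

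We claim that the final value of $M$ is zero. Inserting
$R=\tilde{\tau}/\tau =1+R_{1}/x+R_{2}/x^{2}+\cdots $ in the eigenvalue equation
and using (\ref{action}), one finds $R_{1}=0$ and $R_{2}=-M/2$. This means that
the sum of the squares of the roots of $\tau $ increases by $M$ at every step.

The roots, however, stay bounded. With $\theta _{j}=l_{j}(l_{j}+1)$, so that
$\sum \theta _{j}=2M$, the condition $u_{1}=0$ at $x_{j}\neq 0$ reads
\begin{equation}
x_{j}=\frac{s(s-1)}{x_{j}^{3}}
+\sum_{j^{\prime }\neq j}\frac{\theta _{j^{\prime }}}{(x_{j}-x_{j^{\prime }})^{3}}
\label{locus}
\end{equation}
Suppose $|x_{1}|\geq M$, and consider the cluster of roots that can be reached
from $x_{1}$ by jumps of length at most $1$ from root to root. Its members lie
within a distance $M-1$ of $x_{1}$, so they have modulus at least $1$. Average
(\ref{locus}) over the cluster with weights $\theta _{j}$. The terms internal
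to the cluster cancel in pairs, and what remains gives
$|x_{1}|-M\leq |s(s-1)|+2M$. The roots are thus bounded along the whole
sequence, and this forces $M=0$.

Reversing the steps we conclude that $H$, up to an additive constant, is
obtained from a singular oscillator $H_{0}$ by Darboux transformations. Here
$g$ is real, because the exponents of the original $U$ at the origin are real.
Each transformation uses an eigenfunction whose logarithmic derivative is
rational and equal to $-x+O(1/x)$. The eigenfunction $\exp \int V$ of $H$ is of
the same kind. To arrive at (\ref{family}) it is enough to prove the following
fact and apply it step by step.

\medskip \noindent \textbf{(E)} \emph{Let $\nu _{1},\ldots ,\nu _{j}$ be
admissible and $H_{j}\chi =(2\nu +1)\chi $, with
$\chi ^{\prime }/\chi =-x+O(1/x)$ rational. Then
$\nu _{1},\ldots ,\nu _{j},\nu $ is admissible and $\chi \propto A_{j}f$, where
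$f$ is the function attached to the last entry.}

\medskip Let $\nu $ occur $n$ times among $\nu _{1},\ldots ,\nu _{j}$ and
$n^{\prime }$ times in (\ref{seq}). Consider the formal series
$f=\partial _{\nu }^{n}F$. Since $A_{j}$ annihilates $(H_{0}-2\nu -1)f$, the
series $A_{j}f$ solves the same equation as $\chi $. Their Wronskian has zero
derivative and carries the factor $e^{-x^{2}}$, so it vanishes. Hence $f$ is
annihilated by $(\partial _{x}-\chi ^{\prime }/\chi )A_{j}$. Once the Gaussian
is taken out, this operator is a product of factors $\partial _{x}+O(1/x)$. It
has a regular singular point at infinity, so its formal solutions, logarithmic
ones included, converge.

For all large indices the coefficients in (\ref{F}) have a zero of order
exactly $n^{\prime }$ at $\nu $, and the ratio of the $n^{\prime }$-th
derivatives of consecutive coefficients tends to infinity. If
$n^{\prime }\leq n$, the coefficient of $(\log x)^{n-n^{\prime }}$ in $f$ would
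be a divergent series. Therefore $n^{\prime }>n$, which says that the longer
list is admissible. Then $A_{j}f\neq 0$, and (E) is proved. In Case D, then,
$V$ is a Wronskian potential.

\bigskip \bigskip

It remains to identify the bound states of a Wronskian potential which has no
real pole except possibly the origin. Let $\gamma $ be the residue of $V$
there. For $\gamma \neq 0$ the exponents of (\ref{dirac}) at the origin are
$\pm \gamma $, and we require the spinor to be bounded. Square integrability
imposes this when $|\gamma |\geq 1/2$, and for smaller $|\gamma |$ it is the
choice made in \cite{asc}. It means that $\psi _{+}$ is $x^{s}$ times an even
series, with $s=\gamma $ for $\gamma >0$ and $s=1-\gamma $ for $\gamma <0$.
Each solution on $x>0$ then has two extensions to the line, one of each parity.
For $\gamma =0$ we take $s=0$ and $s=1$ in turn, for the even and the odd
states.

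Form $\mathcal{W}_{-}$ as in (b) with this $s$. By (\ref{action}), $H$ acts on
it triangularly with distinct diagonal entries. So $\mathcal{W}_{-}$ has a
basis of eigenfunctions, one for each even degree of $P$ with finitely many
exceptions. Moreover $\mathcal{W}_{-}$ is dense in $L^{2}(0,\infty )$. Indeed,
it contains all the functions $e^{-x^{2}/2}x^{s+2n}\tau $. If $\varphi $ is
orthogonal to them, the cosine transform of
$e^{-x^{2}/2}x^{s}\tau \varphi ^{\ast }$ is an entire function whose Taylor
coefficients all vanish, and so $\varphi =0$.

A bound state has $\psi _{+}\neq 0$, because $\exp (-\int V)$ is not
normalizable. If its $\lambda $ differed from all the eigenvalues in
$\mathcal{W}_{-}$, Green's identity would make $\psi _{+}$ orthogonal to
$\mathcal{W}_{-}$. Hence $\psi _{+}$ is a multiple of one of the basis
functions, and by (E) the spinor has the form (\ref{spinor}). Conversely, for
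each basis function $\psi $ the function $\psi ^{\prime }-V\psi $ is bounded,
and $\lambda \Vert \psi \Vert ^{2}=\Vert \psi ^{\prime }-V\psi \Vert ^{2}$. It
yields bound states with $E=\pm \sqrt{m^{2}+\lambda }$ if $\lambda >0$, and
with $E=m$ if $\lambda =0$.

We can now put the pieces together. Potentials with $h\geq 2$ have bounded
$N(T)$, and those of Cases A and B obey (\ref{sparse}). All the others belong
to Case D, and so does any potential in normal form which satisfies (P). This
proves the first of the two statements below. Under the hypotheses of the
second, infinitely many closed-form bound states force $h=1$. Case C then makes
every nonreal pole transparent, which leads to (a) or (b) of Case D. The rest
of the second statement is the description of the bound states just obtained.

\medskip \noindent \textbf{I.} \emph{Let $V$ be any real rational function with
$|V|\rightarrow \infty $ as $|x|\rightarrow \infty $. The following are
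equivalent:}

\emph{(i) $N(T)$ is not $O(T^{1/2}\log T)$;}

\emph{(ii) $V$ grows linearly and its normal form is a Wronskian potential
(\ref{family});}

\emph{(iii) $V$ grows linearly and its normal form satisfies (P).}

\medskip \noindent \textbf{II.} \emph{Suppose in addition that $V$ has no real
pole, or that it is odd and its only real pole is a simple one at the origin.
If (i)-(iii) fail, only finitely many bound states have a closed form. If they
hold, all the bound states are elementary, and in normal form they are exactly
the nonzero spinors (\ref{spinor}) which are bounded at the origin. The values
of $E^{2}$ then fill an arithmetic progression with finitely many omissions.
Its step is $4$ if the origin is a pole of $V$ and $2$ if it is not.}

\medskip The test (P) settles particular potentials at once. Both $-x+a+g/x$
with $ag\neq 0$, the Heun-type case studied in \cite{sp}, and
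$-x+g/x+b/x^{3}$ with $b\neq 0$ fail it. Their closed-form levels obey
(\ref{sparse}) however the couplings are tuned. As a less obvious example take
\begin{equation}
V=-x+\frac{\gamma }{x}+\frac{bx}{x^{2}+a^{2}},\qquad a>0,\quad b\neq 0
\label{example}
\end{equation}
The residue at $ia$ is $b/2$. The coefficients of $t^{0}$, $t^{2}$ and $t^{4}$
there are nonzero multiples of $a^{2}+\gamma +b/4$, $\gamma +b/16$ and
$\gamma +b/64$. The last two cannot vanish together, so $|b|\leq 4$. It follows
that (\ref{example}) has infinitely many closed-form bound states if and only
if
\begin{equation}
b=\pm 2,\quad a^{2}=-\gamma \mp \tfrac{1}{2}\qquad \text{or}\qquad
b=-4,\quad \gamma =\tfrac{1}{4},\quad a^{2}=\tfrac{3}{4}  \label{values}
\end{equation}
These values lead to exceptional polynomials of the kind catalogued in
\cite{gkm}. What statement II adds is that no other values will do.

There is also a consequence in 3+1 dimensions. For a neutral fermion with an
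anomalous magnetic moment in a spherically symmetric electric field, the radial
equations have the form (\ref{dirac}) with
$V_{\kappa }=\kappa /x+\mathcal{E}(x)$ \cite{tha}. Here $x$ is the radius,
$\kappa =\pm 1,\pm 2,\ldots $ labels the partial wave, and $\mathcal{E}$ is
proportional to the field. Let $\mathcal{E}$ be rational and unbounded at
infinity, and suppose that (i) holds for two different values $\kappa $ and
$\kappa ^{\prime }$. By (iii) both potentials are odd about the zero of their
common linear part. So is their difference $(\kappa -\kappa ^{\prime })/x$, and
that point must be the origin. At any other pole $x_{0}$ the constant terms of
both Laurent series would have to vanish, although they differ by
$(\kappa -\kappa ^{\prime })/x_{0}$. Hence there is no other pole, and
$\mathcal{E}$ is a combination of $x$ and $1/x$. For such a field every partial
wave is solvable.

In conclusion, the linear plus Coulomb-like potential generates through
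(\ref{family}) all the confining rational pseudoscalar potentials that are
solvable in closed form, and it is the only one which stays solvable when the
angular momentum is changed. No confining rational potential has a positive
fraction of closed-form levels unless it belongs to this family. One
quantitative question is left open. For a potential outside the family whose
real poles are not of the kind allowed in statement II, such as $-x+a+g/x$, we
have proved the bound (\ref{sparse}), but we have not proved that the
closed-form levels are finite in number.

\begin{thebibliography}{99}
\bibitem{asc} A.S. de Castro, \emph{Bound states of the Dirac equation for a
class of effective quadratic plus inversely quadratic potentials}, Ann. Phys.
(N.Y.) 311 (2004) 170.

\bibitem{ho} C.-L. Ho, \emph{Dirac(-Pauli), Fokker-Planck equations and
exceptional Laguerre polynomials}, arXiv:1008.0744.

\bibitem{shr} A. Schulze-Halberg and B. Roy, \emph{Darboux partners of
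pseudoscalar Dirac potentials associated with exceptional orthogonal
polynomials}, arXiv:1409.0999.

\bibitem{ban} S. Banerjee, R.K. Yadav, A. Khare, N. Kumari and B.P. Mandal,
\emph{Solutions of (1+1)-dimensional Dirac equation associated with exceptional
orthogonal polynomials and the parametric symmetry}, arXiv:2211.02557.

\bibitem{men} V.B. Mendrot, A.S. de Castro and P. Alberto, \emph{A generalized
harmonic oscillator problem for a spin-1/2 fermion}, arXiv:2609.02043.

\bibitem{sta} T. Stachowiak, \emph{On solvable Dirac equation with polynomial
potentials}, arXiv:1002.3725.

\bibitem{amw} P.B. Acosta-Hum\'{a}nez, J.J. Morales-Ruiz and J.-A. Weil,
\emph{Galoisian approach to integrability of Schr\"{o}dinger equation},
arXiv:1008.3445.

\bibitem{abv} P.B. Acosta-Hum\'{a}nez, D. Bl\'{a}zquez-Sanz and H.
Venegas-G\'{o}mez, \emph{Liouvillian solutions for second order linear
differential equations with Laurent polynomial coefficient}, arXiv:2012.11795.

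\bibitem{sp} T. Stachowiak and M. Przybylska, \emph{On integrable rational
potentials of the Dirac equation}, arXiv:1201.5143.

\bibitem{com} T. Combot, \emph{Integrability of the one dimensional
Schr\"{o}dinger equation}, arXiv:1609.04348.

\bibitem{ggm} M.A. Garc\'{\i}a-Ferrero, D. G\'{o}mez-Ullate and R. Milson,
\emph{A Bochner type characterization theorem for exceptional orthogonal
polynomials}, arXiv:1603.04358.

\bibitem{obl} A.A. Oblomkov, Theor. Math. Phys. 121 (1999) 1574.

\bibitem{zhou} Y. Zhou, \emph{Jordan blocks of quantum KdV from resonant BLZ
polynomials at $c=-2$}, arXiv:2612.01968, Theorem 2.1.

\bibitem{mr} D. Masoero and G. Ruzza, \emph{ODE/IM correspondence at the
free-fermion point. Laguerre Wronskians, shifted symmetric functions, and
quantum KdV}, arXiv:2605.24563.

\bibitem{crum} M.M. Crum, Quart. J. Math. 6 (1955) 121.

\bibitem{dg} J.J. Duistermaat and F.A. Gr\"{u}nbaum, Commun. Math. Phys. 103
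(1986) 177.

\bibitem{kov} J.J. Kovacic, J. Symbolic Comput. 2 (1986) 3.

\bibitem{katz} N.M. Katz, Publ. Math. IHES 39 (1970) 175.

\bibitem{am} M.F. Atiyah and I.G. Macdonald, \emph{Introduction to Commutative
Algebra}, Addison-Wesley, Reading, 1969.

\bibitem{mon} H.L. Montgomery, Bull. Amer. Math. Soc. 84 (1978) 547.

\bibitem{cha} O.A. Chalykh, Russian Math. Surveys 53 (1998) 377.

\bibitem{gkm} D. G\'{o}mez-Ullate, N. Kamran and R. Milson, \emph{A conjecture
on exceptional orthogonal polynomials}, arXiv:1203.6857.

\bibitem{tha} B. Thaller, \emph{The Dirac Equation}, Springer, Berlin, 1992.
\end{thebibliography}

\end{document}
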